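# Hamiltonian paths in Cayley digraphs with three commuting generators

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We show that there is an absolute constant $\ell$ with the following property. If a generating set of a finite group contains three commuting elements that satisfy no nontrivial relation with exponents bounded by $\ell$, then the Cayley digraph has a hamiltonian circuit. Nothing else is assumed about the group or the other generators. We also determine exactly which pairs of vertices are joined by a hamiltonian path. For these digraphs, this is a directed version of the Chen–Quimpo Theorem, valid in nonabelian groups as well as abelian ones.

## 1. INTRODUCTION

Cayley graphs on abelian groups have as many hamiltonian paths as could be hoped for. Much less is known if the edges are directed, or if the group is not abelian. This paper gives a local condition on three of the generators that overcomes both difficulties.

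**Definition 1.1.** Let $S$ be a generating set of a finite group $G$, with $1\notin S$. The *Cayley digraph* $\mathrm{Cay}(G;S)$ has vertex set $G$, and an arc $g\to gs$ for each $g\in G$ and $s\in S$. If $S=S^{-1}$, it may be regarded as a graph. The *arc-forcing subgroup* is $K=\langle st^{-1}\mid s,t\in S\rangle$.

**Theorem 1.2 (Chen–Quimpo [6]).** In a connected Cayley graph of valence at least three on a finite abelian group, any two distinct vertices are the ends of a hamiltonian path, unless the graph is bipartite and the two vertices are on the same side.

A Cayley digraph on an abelian group need not even have a hamiltonian circuit. Rankin [16] determined the exceptions of outdegree two, and Locke and Witte [12] found two infinite families of outdegree three. On the positive side, Curran and Witte [7] proved that a cartesian product of three or more nontrivial directed cycles is hamiltonian. When the cycles have equal lengths, the ends of hamiltonian paths are also known.

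**Theorem 1.3 (Austin–Gavlas–Witte [3]).** In the cartesian product of at least three directed cycles of length $m\geq2$, there is a hamiltonian path from $x$ to $y$ if and only if the distance from $x$ to $y$ is congruent to $-1$ modulo $m$.

Connected Cayley digraphs on nontrivial $p$-groups are hamiltonian [19]. For general groups, however, there may be no hamiltonian path [15], and the longest circuit of a vertex-transitive digraph may miss a positive proportion of the vertices [11]. The undirected case is the subject of Lovász's conjecture. There, cycles of linear length always exist [13], and large connected Cayley graphs of order $n$ and valence at least $n^{1-c}$ are hamiltonian, for some $c>0$ [4]. Our hypothesis places no demand on the valence beyond three generators, and involves only a bounded part of the digraph.

**Definition 1.4.** Elements $a,b,c$ of a group are *$\ell$-independent* if they commute with each other, and $a^ib^jc^k\neq1$ whenever $0<\max(|i|,|j|,|k|)\leq\ell$.

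**Theorem 6.1′.** There is an absolute constant $\ell$, such that if a generating set $S$ of a finite group $G$ contains $\ell$-independent elements $a,b,c$, then $\mathrm{Cay}(G;S)$ has a hamiltonian circuit. Furthermore, for distinct $x,y\in G$, there is a hamiltonian path from $x$ to $y$ if and only if $x\in yKa$.

Three generators cannot be replaced by two: by Rankin's theorem, the product of two directed cycles of relatively prime lengths is not hamiltonian, however long they are. Nor can independence be omitted, as the Locke–Witte digraphs show. Each of those has a relation $a^2=1$ or $b^2=c^2$.

The following three consequences use the constant $\ell$ of the theorem. For the first, note that a nontrivial congruence $ia+jb+kc\equiv0\pmod n$ with coefficients bounded by $\ell$ has at most $\ell n^2$ solutions.

**Corollary 1.5.** All but $O(n^2)$ of the triples $(a,b,c)\in\mathbb Z_n^3$ have the following property. In every connected circulant digraph $\mathrm{Cay}(\mathbb Z_n;S)$ with $a,b,c\in S$, there is a hamiltonian path from $x$ to $y\neq x$ if and only if $x-y\equiv a\pmod m$, where $m$ is the greatest common divisor of $n$ and the differences of elements of $S$.

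If $S=S^{-1}$, then $K$ consists of the words of even length, so the conclusion of Theorem 1.2 extends to nonabelian groups.

**Corollary 1.6.** A connected Cayley graph on any finite group that has three $\ell$-independent generators is hamiltonian-connected, unless it is bipartite. In the bipartite case, any two vertices on opposite sides are the ends of a hamiltonian path.

**Corollary 1.7.** The cartesian product of any connected Cayley digraph with three directed cycles of length greater than $\ell$ has a hamiltonian circuit.

We have not estimated $\ell$. The theorem does not apply when every triple of generators has a short relation. In particular, it does not completely answer the question in [12] of whether every connected circulant digraph of outdegree at least four is hamiltonian.

Section 2 shows how circuits can be amalgamated. Section 3 describes a spanning union of circuits in $\mathrm{Cay}(\langle a,b,c\rangle;a,b,c)$, and Section 4 modifies it to obtain paths with prescribed ends. The arcs that join the cosets of $\langle a,b,c\rangle$ are chosen in Section 5, by using the solution of the Kadison–Singer Problem. The proof is completed in Section 6.

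## 2. AN AMALGAMATION LEMMA

Multiplying a permutation by a 3-cycle preserves the parity of its number of cycles. This is the obstruction used in [12]. We show that it is the only obstruction if the available 3-cycles are suitably linked. A permutation is *cyclic* if it has only one cycle, and products are read from right to left.

**Definition 2.1.** Let $\pi$ be a permutation of a finite set, let $\mathcal Y$ be a family of disjoint triples in this set, and let $U$ be their union. For each $v\in U$, there is a *link* from the triple containing $v$ to the triple containing the first of $\pi(v),\pi^2(v),\ldots$ that is in $U$.

Begin with each triple in a class by itself. Whenever at least two links go from one class to another, amalgamate these two classes. Continue until this is no longer possible. The resulting sets are the *classes* of $\mathcal Y$.

Discarding the triples outside a class destroys no link between members of the class. So a class, considered as a family in its own right, has only one class.

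**Lemma 2.2.** Assume that $\mathcal Y$ has only one class, that every cycle of $\pi$ meets $U$, and that $\pi$ has an odd number of cycles. For each $Y\in\mathcal Y$, let $\tau_Y$ be a 3-cycle on $Y$. Then $\pi\prod_{Y\in\mathcal Y'}\tau_Y$ is cyclic for some $\mathcal Y'\subseteq\mathcal Y$.

*Proof.* By passing to the first-return map, we may assume $\pi$ is a permutation of $U$. Identify a class with the union of its triples. We claim that, at each stage of the amalgamation, there is a permutation $\sigma$ that restricts to an even permutation of each class, such that $\pi\sigma$ is cyclic. This is true at the last stage, because $\pi$ has the same sign as a cyclic permutation. We work backward.

Suppose $B$ and $B'$ were amalgamated, with $v_1,v_2\in B$ and $v_i'=\pi(v_i)\in B'$. Write $\sigma=\sigma_0\sigma_1$, where $\sigma_1$ is supported on $B\cup B'$ and $\sigma_0$ on its complement. Every cycle of $\pi\sigma_0$ meets $B\cup B'$. Let $\mu$ be its first-return map to this set. Then $\mu(v_i)=v_i'$, and $\mu$ has the sign of a cyclic permutation.

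Form a digraph on the two vertices $B$ and $B'$, with an arc from the class of $v$ to the class of $\mu(v)$, for each $v\in B\cup B'$. It is connected and balanced. An Euler circuit provides a permutation $\sigma_2$ that preserves $B$ and $B'$, such that $\mu\sigma_2$ is cyclic. Since $\sigma_2$ must be even, its two restrictions have the same sign. If both are odd, replace $\sigma_2$ by $(v_1\,v_2)\,\sigma_2\,(v_1'\,v_2')$. This makes both even, and merely conjugates $\mu\sigma_2$ by $(v_1'\,v_2')$. Now $\sigma_0\sigma_2$ establishes the claim.

At the first stage, $\sigma$ is a product of powers of the $\tau_Y$. Consider one triple $Y$, and hold the other exponents fixed. As the exponent of $\tau_Y$ varies, the first-return map to $Y$ runs through the three even permutations of $Y$, two of which are cyclic. So the exponent may be taken to be 0 or 1. Treat the triples one at a time. ∎

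## 3. A STANDARD UNION OF CIRCUITS

From now on, $a,b,c$ are $\ell$-independent,
$$A=\langle a,b,c\rangle,\qquad H=\langle ab^{-1},ac^{-1}\rangle .$$
The constant $\ell$ is chosen last, so it is much larger than all of the other constants. Constants implied by $O(\cdot)$ are absolute.

**Notation 3.1.** Identify $a^ib^jc^k$ with $(i,j,k)$, so $A=\mathbb Z^3/\Lambda$ is a subset of the flat torus $\mathbb R^3/\Lambda$. Distances are measured in this torus. Balls of radius less than $\ell/4$ are euclidean, and within such a ball the *level* $i+j+k$ is well defined up to an additive constant.

A *layer* is the image of a plane $i+j+k=h$, with $h\in\mathbb Z$. It is a flat 2-torus whose noncontractible loops have length greater than $\ell$, and it meets $A$ in a coset $gH$. Discs in a layer are taken in the layer's own metric.

Draw a bipartite graph on the layer, as follows. Each $v\in gH$ is a *black* vertex. Each $v\in gHa$ has a *white* vertex, at $v-(\frac13,\frac13,\frac13)$. The black vertex $v$ is joined to the white vertices of $va$, $vb$, and $vc$. This graph is a honeycomb. Its hexagonal faces are indexed by $z\in gHa^{-1}$: the face $z$ has black vertices $za,zb,zc$ and white vertices $zab,zbc,zca$. A set of arcs of $\mathrm{Cay}(A;a,b,c)$ with distinct tails and distinct heads is the same as a matching in each layer.

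**Lemma 3.2.** There is a homomorphism $\varphi\colon A\to\mathbb R/\mathbb Z$ with $\varphi(a)=\alpha$, $\varphi(b)=-\beta$, and $\varphi(c)=\gamma$, where $\alpha,\beta\in(0.099,0.101)$ and $\gamma\in(0.499,0.501)$.

*Proof.* Fix a real trigonometric polynomial $P$ on $(\mathbb R/\mathbb Z)^3$ that has positive integral, and is negative outside the desired box. The average of $P\bigl(\varphi(a),\varphi(b),\varphi(c)\bigr)$ over all homomorphisms is the sum of the coefficients of $P$ that are indexed by $\Lambda$. For large $\ell$, only the constant term contributes, so the average is positive. ∎

**Definition 3.3.** Let $\pi_0$ be the permutation of $A$ in which a vertex $v$

- travels by $c$ if $\varphi(v)\in[-\beta,\alpha)$;
- travels by $b$ if $\varphi(v)\in[\alpha,\gamma)$; and
- travels by $a$ if $\varphi(v)\in[\gamma,1-\beta)$.

(The three translated intervals again partition the circle.) Let $M_0$ be the corresponding matching. Put
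$$\rho=\alpha+\beta,\qquad Z=\{\,z\mid\varphi(z)\in[0,\rho)\,\},\qquad Y_z=\{za,zb,zc\}.$$
The triples $Y_z$ with $z\in Z$ are disjoint, and $\pi_0$ sends $za,zb,zc$ to $zab,zbc,zca$. Multiplying by a suitable 3-cycle $\tau_z$ on $Y_z$ sends them to $zac,zba,zcb$ instead. These are also arcs of the digraph.

**Lemma 3.4.** There is an absolute integer $r\geq20$ with the following property. Suppose some vertices are designated as *altered*, and $\pi$ is a permutation of $A$ that agrees with $\pi_0$ on all other vertices. Let $\mathcal Y$ consist of the triples $Y_z$ ($z\in Z$) that have no altered vertex. If no altered vertex is within distance $r$ of $v$, then

1. one of $v,\pi(v),\pi^2(v),\pi^3(v)$ is in a triple $Y_z$, with $z\in Z$ within distance 4 of $v$; and
2. the triples $Y_z$ with $z\in Z$ within distance 10 of $v$ all belong to one class of $\mathcal Y$.

*Proof.* A vertex that is in no triple has $\varphi$-value in $[\alpha+\rho,\gamma)$ or $[\gamma+\rho,1-\beta)$. In the first case, it travels by $b$ until it reaches $Za$. In the second, it travels by $a$ until it reaches $Zb$. Either takes at most three steps. This proves (1).

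For (2), work in $\mathbb Z^3$, and lift $\varphi$ to $\Phi(i,j,k)=i\alpha-j\beta+k\gamma$. The lift of $Z$ is the union of the *rows*
$$P(k,n)=\{\,(i,j,k)\mid n\leq\Phi(i,j,k)<n+\rho\,\}.$$
Each row has exactly one point on each level. Let $z\in P(k,n)$.

*Case* 1. $\Phi(z)<n+\beta$. The next point of the row is $za$, and the vertices $zab$ and $zac$ provide two links from $Y_z$ to $Y_{za}$. The third link passes through $zbc$, and continues by $b$-arcs to a triple of the row $P(k+1,n)$.

*Case* 2. $\Phi(z)\geq n+\beta$. The next point is $zb$, and there are two links from $Y_z$ to $Y_{zb}$. The third link passes through $zac$, and continues by $a$-arcs to a triple of $P(k+1,n+1)$.

Thus, away from altered vertices, consecutive triples of a row are in the same class. Each case occurs at least twice among any six consecutive points of a row, so the nearby triples of $P(k+1,n)$ and $P(k+1,n+1)$ are also in this class. Any two rows that pass within distance 10 of $v$ are joined by a bounded number of these steps, taken in either direction, and the links involved are at bounded distance from $v$. ∎

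The next lemma uses the height function of a matching, as in Thurston [18].

**Lemma 3.5.** For each $W\geq0$, there is a number $f(W)>W$ with the following property. Let $M$ be a matching in a layer, let $e$ be an edge, and let $\Delta$ be the disc of radius $3f(W)$ about the midpoint of $e$. Assume $M$ covers every vertex in $\Delta$, and there are ten straight lines, such that every edge of $M\triangle M_0$ in $\Delta$ is within distance $W$ of one of them. Then $e$ is on an $M$-alternating cycle that lies within distance $f(W)$ of $e$.

*Proof.* Put $\lambda_a=1-\beta-\gamma$, $\lambda_b=\gamma-\alpha$, and $\lambda_c=\rho$. These numbers are between $1/6$ and $5/6$, and their sum is 1. Orient the dual edges around each black vertex $v$ in the order $va^{-1},vb^{-1},vc^{-1}$. To a dual edge that crosses an $s$-arc, assign $\lambda_s-1$ if the arc is in $M$, and $\lambda_s$ if it is not. The sum around each covered vertex is 0, so these are the increments of a function $h$ on the faces in $\Delta$. For $M_0$, Definition 3.3 shows that we may take $h(z)$ to be the representative of $\varphi(z)$ in $[0,1)$.

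Choose two perpendicular directions that make an angle of at least $\pi/40$ with each of the ten lines. Any two faces within distance $f(W)$ of $e$ are joined, inside $\Delta$, by a path with one leg in each direction. A dual path that follows it crosses only $O(W+1)$ edges of $M\triangle M_0$. So the values of $h$ on the two faces differ by at most some $B=O(W+1)$ that does not depend on $f(W)$. Take $B\geq W$ and $f(W)=10B+10$.

Let $Q$ be the set of faces that can be reached from the higher face at $e$ by a dual path along which $h$ increases. Each step raises $h$ by at least $1/6$, so such a path has at most $6B$ steps, each of length $\sqrt2$. The lower face at $e$ is not in $Q$.

Subtract 1 from $h$ on $Q$. At each boundary edge of $Q$, the higher face was inside, so the increment changes from one of $\lambda_s$ and $\lambda_s-1$ to the other. The sum around each vertex is still 0. Hence, the new increments describe a matching that covers the same vertices, and differs from $M$ precisely on the boundary of $Q$. This boundary contains $e$. ∎

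Switching along an alternating cycle $C$ multiplies the corresponding permutation by a cycle of length $|C|/2$. We compute the parity by Kasteleyn's method [9].

**Lemma 3.6.** Let $M$ be a matching in a layer.

1. If an $M$-alternating cycle $C$ bounds a disc in which all vertices are covered, then $|C|/2$ is odd.
2. Suppose an $M$-alternating cycle $C$ and a disjoint cycle $C_0$ bound an annulus in which all vertices are covered. Let $m$ be the number of half-edges of $M$ that leave $C_0$ into this annulus. Then $|C|/2\equiv|C_0|/2+m\pmod2$.

*Proof.* Suppose the region has $I$ interior vertices and $N$ hexagons. Euler's formula gives $I+|C|/2=2N+1$ for the disc, and $I+(|C|+|C_0|)/2=2N$ for the annulus. The vertices of $C$ are matched along $C$. Therefore, $I$ is even in the first case, and $I\equiv m\pmod 2$ in the second. ∎

## 4. COVERING A COSET BY PATHS

**Definition 4.1.** Suppose two disjoint subsets of $A$ are given, whose elements are called *sources* and *sinks*, or, collectively, *terminals*. A source is placed in the layer of its white vertex, and a sink in the layer of its black vertex. The terminals are *$(q,d,k,D)$-scattered* if

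1. each layer has equally many sources and sinks, and at most $k$ of each;
2. there are disjoint *couples*, each consisting of a source and a sink, such that any two terminals that are not a couple are at distance at least $d$ in $A$; and
3. each disc of radius $D$ in a layer contains at most $q$ terminals.

The order of the quantifiers in the following result is important: $d$ does not depend on $k$.

**Proposition 4.2.** For every $q$ there exists $d$, and then for every $k$ there exists $D$, such that the following holds if $\ell$ is sufficiently large. Assume the terminals are $(q,d,k,D)$-scattered, and let $\kappa$ be a bijection from the sinks to the sources. Then there is a cyclic permutation of $A$ that agrees with $\kappa$ on the sinks, and in which every other vertex travels by $a$, $b$, or $c$.

*Proof.* With $r$ and $f$ as in Section 3, let
$$t=11(4r+1),\qquad W_0=0,\qquad W_j=f(W_{j-1})+3,\qquad W=W_{10}.$$
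Let $R$ be a sufficiently large absolute multiple of $t+W$. These are all absolute constants. We will have $R\ll d\ll D\ll\ell$.

*Step* 1. *Drawing curves.* In each layer, pair the sources with the sinks, in such a way that any couple contained in the layer is a pair. Join each pair by a shortest geodesic of the layer.

In one layer, also draw two closed geodesics, in the directions of a reduced basis of its lattice. The geodesics parallel to either one are parametrized by a circle of length at least $\ell/2$. So we may choose each to be at distance at least $10D$, in the layer, from all terminals. The two geodesics cross once, and the $5D$-neighborhood of each is an annulus.

Divide every geodesic into at least two equal pieces of length at most $D$, using as few as possible. Move each division point by an independent random vector, uniform in a disc of radius $D$ in the layer, and join consecutive points by straight segments. The terminals do not move. This produces polygonal curves, homotopic to the geodesics. We claim that, with positive probability,

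(a) every ball of radius $R$ in $\mathbb R^3/\Lambda$ meets at most nine segments; and

(b) no curve comes within distance $R$, in its layer, of a terminal other than its own ends.

For a segment $\sigma$ and a point $p$, let $d_\sigma(p)=D$ if both ends of $\sigma$ are random. Otherwise, let it be the minimum of $D$ and the distance from $p$ to the fixed end. Then
$$\Pr(\sigma\text{ comes within }2R\text{ of }p)=O\bigl(1/(1+d_\sigma(p))\bigr).\tag{4.1}$$
Indeed, if one end is at distance $\xi$ from $p$, the other must be in a sector of radius $3D$ and angle $O(1/(1+\xi))$. If the first end is also random, the average of this bound is $O(1/D)$.

If (a) fails, then some ball of radius $R$ meets four segments, no two of which share a random end. Consider this event for four given segments. They are independent, and must all come within $2R$ of some $p\in A$. The candidates for $p$ lie on $O(1)$ levels, in a region of diameter $O(D)$, so
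$$\sum_p(1+d_\sigma(p))^{-3}=O(1)$$
for each of the four. For each $p$, bound the smallest of the four factors from (4.1) separately, and bound the product of the others by the sum of their cubes.

Call the event *local* if all four segments have fixed ends, and these are within $D/2$ of each other. Two of these ends are not a couple, so a local event has probability $O(1/d)$. Any other event has probability $O(1/D)$.

A disc of radius $O(D)$ in a layer meets only $O(1)$ pieces of each geodesic. So a given segment is involved in $O(k^3)$ events of positive probability. By 4.1(3), only $O(q^3)$ of them are local. Similarly, for a given segment, the events that violate (b) have total probability $O(q/d+k/D)$. (Here we use the fact that a couple in one layer is a pair.)

Thus, the events that depend on any one random point have total probability
$$O(q^3/d+k^3/D).$$
Each event depends on at most eight points. Choose $d$, and then $D$, to make this total less than $1/100$. The Lovász Local Lemma [1, Lem. 5.1.1], with the weight of each event equal to twice its probability, now establishes the claim. Fix curves that satisfy (a) and (b).

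*Step* 2. *Following the curves.* Starting with $M_0$, we modify the matching along one curve at a time. In each layer, the open curves come first, then the closed curves (if any), and finally some one-point curves that are added in Step 4. There will be at most one of these additional points in any ball of radius $R$, and they will be far from the terminals of their layers. So each such ball meets at most ten segments.

The *depth* of a point $p$ on a curve is the largest number of terms in a sequence $p=p_1,p_2,\ldots$ of points on successively earlier curves of the layer, with consecutive terms at distance at most $5W$ in the layer. Since $R\geq100W$, the depth is at most 10. We maintain the following condition:

> Every edge that is changed for a curve lies within distance $W_j$ of a point of depth $j$ on that curve, for some $j$.

Suppose this holds for the earlier curves, and let $e$ be an edge lying within distance 2 of a point $p$ of depth $j$ on the current curve. By (b), all vertices within distance $3W$ of $e$ are covered. Any previous change in this region is due to a point within $5W$ of $p$, whose depth is less than $j$. So these changes are within $W_{j-1}$ of ten lines. By Lemma 3.5, $e$ is on an alternating cycle within distance $W_j$ of $p$.

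Orient the edges of the current matching from white to black, and all other edges from black to white. Then alternating cycles are directed. Follow the curve by a walk in the honeycomb that stays within distance 2 of it. Whenever the walk traverses an edge backward, substitute the rest of the alternating cycle just found. The result is a directed walk that is homotopic to the curve.

For an open curve, this walk contains a directed path from the source to the sink. The path begins and ends with matching edges, so switching along it uncovers precisely its two ends. After all of the open curves have been treated, we have a matching $M$ whose uncovered vertices are precisely the terminals. Together with $\kappa$, any such matching defines a permutation of $A$.

*Step* 3. *Correcting the parity.* For a closed curve, the directed walk contains a noncontractible alternating cycle, lying within $2D$ of the original geodesic. Let $C_1$ be such a cycle for the first closed curve, and let $M'=M\triangle C_1$. For the second closed curve, let $C$ and $C'$ be such cycles, with respect to $M$ and $M'$.

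Let $C_0$ be a cycle of the honeycomb that runs parallel to the second geodesic, at distance $3D+O(1)$. Since $C_1$ has odd intersection number with $C_0$, it contains an odd number of the half-edges that leave $C_0$ on a given side. By Lemma 3.6(2), $|C|/2$ and $|C'|/2$ have opposite parity. So one of the two switches changes the sign of the permutation. Therefore, one of
$$M,\qquad M\triangle C,\qquad M',\qquad M'\triangle C'$$
defines a permutation with an odd number of cycles. Continue with this matching.

*Step* 4. *Eliminating short paths.* The matching partitions $A$ into circuits, and paths from sources to sinks. The circuits have length greater than $\ell$. Suppose a path from a source $u$ to a sink $v$ has fewer than $t$ vertices. Then $u$ and $v$ are a couple. Say that $u$ has level 0 and $v$ has level $h\geq1$.

The last arc of the path is an edge $e$ in the plane of level $h-1$. The white vertex of $u$ has level $-1$, the black vertex of $v$ has level $h$, and all other terminals are far away. So no terminal of the layer is near $e$. Add the midpoint of $e$ as a one-point curve, and switch along the alternating cycle through $e$ that is provided by Step 2. By Lemma 3.6(1), the parity does not change.

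The first $h-1$ arcs of the path are unaffected, so the path now arrives on level $h$ at a vertex other than $v$. No other sink is nearby, so it has at least $t$ vertices. Different couples are far apart, so these repairs do not interfere with each other, and create no new short paths. Let $\pi$ be the resulting permutation.

*Step* 5. *Amalgamating.* Say that a vertex is *altered* if it is a sink, or if $\pi$ differs from $\pi_0$ at that vertex. Each altered vertex is within distance $W$ of a segment in its own layer. Define $\mathcal Y$ as in Lemma 3.4. Call a vertex $v$

- *clean* if no altered vertex is within distance $r$ of $v$; and
- *clear* if the level of every altered vertex within distance $R/4$ of $v$ differs from the level of $v$ by more than $2r$.

Lemma 3.4 associates a class of $\mathcal Y$ to each clean vertex, and shows that clean vertices at distance at most 2 have the same class. If $v$ is clear, then all vertices on its level within distance $R/5$ are clean.

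The altered vertices in a ball of radius $R/2$ lie on at most ten levels. Therefore,

> every path of $t$ vertices in $\mathrm{Cay}(A;a,b,c)$ contains a clear vertex.

We claim that all clear vertices have the same class. First suppose $v$ and $v'$ are clear, and at distance at most $3t$. Join them by an undirected lattice path $P$ of length at most $6t$, and consider the translates of $P$ by lattice vectors of level 0 and length at most $R/8$. The number of translates is at least a constant times $R^2$.

If a translate contains a vertex that is not clean, then its initial vertex is within $6t+r+W$ of the projection of one of ten segments to the level of $v$. This excludes only $O\bigl((t+W)R\bigr)$ translates, with an implied constant independent of $R$. So some translate is entirely clean. Its ends are joined to $v$ and $v'$ by steps of length $\sqrt2$ through clean vertices on their levels. Hence $v$ and $v'$ have the same class.

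Every vertex $g$ has a clear vertex among $g,ga,\ldots,ga^{t-1}$, and the clear vertices obtained from adjacent vertices are within $3t$ of each other. The claim follows.

Every cycle of $\pi$ contains a clear vertex, by Step 4, so it meets a triple of this one class, by Lemma 3.4(1). Apply Lemma 2.2 to this class, with the 3-cycles $\tau_z$. No triple of the class contains a sink, so the resulting cyclic permutation is as desired. ∎

## 5. ARCS BETWEEN COSETS

We need a set of arcs that connects the cosets, is exactly balanced at every layer, and has scattered ends. Balancing a thin connected subgraph by a circulation is an idea of Asadpour et al. [2], and Harvey and Olver [8] observed that the theorem of Marcus, Spielman, and Srivastava [14] provides thin subgraphs. The additional task here is to separate the ends without losing the balance. We use the following form of the theorem of [14].

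**Theorem 5.1 (Bownik [5, Thm. 1.5]).** Suppose finitely many positive semidefinite matrices $B_i$ satisfy $\sum_iB_i\preceq I$ and $\operatorname{tr}B_i\leq\epsilon$, and their indices are partitioned into pairs. Then there is a set $J$, containing one index from each pair, such that
$$\Bigl\|\sum_{i\in J}B_i-\tfrac12\sum_iB_i\Bigr\|\leq2\sqrt\epsilon+\epsilon .$$

If the number of matrices is odd, we add a zero matrix.

We also use Hoffman's Theorem [17, Thm. 11.2]. A circulation with given lower and upper bounds exists if, for every set of nodes, the sum of the lower bounds on the entering arcs is at most the sum of the upper bounds on the leaving arcs. If the bounds are integers and a circulation exists, then an integral one exists.

**Notation 5.2.** Consider a digraph without loops, possibly with multiple arcs. For an arc $e$ from $v$ to $v'$, let $\chi_e=\mathbf 1_v-\mathbf 1_{v'}$. For a nonnegative weighting $w$ and a set $N$ of arcs, let
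$$L_w(N)=\sum_{e\in N}w_e\chi_e\chi_e^{\mathsf T}.$$
We omit $N$ if it is the set of all arcs, and omit $w$ if all weights are 1. The *resistance* of an arc in the support of $w$ is $\mathrm{res}_w(e)=\chi_e^{\mathsf T}L_w^{-1}\chi_e$, where the inverse is taken on the image of $L_w$. On this image, the matrices
$$E_e=L_w^{-1/2}\chi_e\chi_e^{\mathsf T}L_w^{-1/2}$$
satisfy $\sum_ew_eE_e=I$ and $\operatorname{tr}E_e=\mathrm{res}_w(e)$. If $w'$ is supported within the support of $w$, and $L_{w'}\succeq L_w/C$, then the two supports have the same components, and $\mathrm{res}_{w'}\leq C\,\mathrm{res}_w$.

Let $\partial U$ be the set of arcs with exactly one end in $U$. The quadratic form $L_w(N)$ has the value $w(N\cap\partial U)$ at $\mathbf 1_U$. If $w$ is a circulation, then the arcs entering $U$ and the arcs leaving $U$ each have weight $w(\partial U)/2$. We write $w^+(v)$ for the weight leaving a node $v$.

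In the following lemmas, $\eta$ is a sufficiently small absolute constant.

**Lemma 5.3.** If $w$ is a circulation, and $L_w(N)\preceq\theta L_w$ with $\theta<1/2$, then there is a circulation $w'$ that vanishes on $N$, and satisfies $w\leq w'\leq w/(1-2\theta)$ on all other arcs. In particular, $L_{w'}\succeq(1-\theta)L_w$.

*Proof.* After $N$ is deleted, the weight entering $U$ is at most $\frac12w(\partial U)$, and the weight leaving is at least $(\frac12-\theta)w(\partial U)$. Apply Hoffman's Theorem. ∎

Deleting one arc from each of a collection of pairs might require $\theta=1/2$, which is just too large. So we make the deletion in two stages.

**Lemma 5.4.** Let $w$ be a circulation with $w_e\,\mathrm{res}_w(e)\leq\eta$ on its support, and let $\mathcal P$ be a collection of disjoint pairs of arcs. Then there is a circulation $w''\leq30w$ that vanishes on at least one arc of each pair, and satisfies $L_{w''}\succeq L_w/3$.

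*Proof.* Identify a collection of pairs with its union. In this proof, an *error* is a symmetric matrix between $-O(\sqrt\eta)L_w$ and $O(\sqrt\eta)L_w$.

Apply Theorem 5.1 with one matrix $w_eE_e+w_{e'}E_{e'}$ for each pair $\{e,e'\}$. This divides $\mathcal P$ into $\mathcal P_1$ and $\mathcal P_2$, such that each $L_w(\mathcal P_i)$ is $\frac12L_w(\mathcal P)$, up to an error. Apply it again, to the arcs of $\mathcal P_1$. This divides them into sets $N$ and $N'$, each having one arc from every pair in $\mathcal P_1$, such that $L_w(N)$ and $L_w(N')$ are $\frac14L_w(\mathcal P)$, up to an error.

Delete $N$ by Lemma 5.3, with $\theta=\frac14+O(\sqrt\eta)$. The new circulation $w'$ satisfies $w\leq w'\leq(2+O(\sqrt\eta))w$ off $N$, and $L_{w'}\succeq0.7L_w$. So, up to errors,
$$L_{w'}(\mathcal P_2)\preceq L_w(\mathcal P)\preceq4L_{w'}(N')\preceq4\bigl(L_{w'}-L_{w'}(\mathcal P_2)\bigr).$$
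Hence $L_{w'}(\mathcal P_2)\preceq\bigl(\frac45+O(\sqrt\eta)\bigr)L_{w'}$.

Since $w'_e\,\mathrm{res}_{w'}(e)=O(\eta)$, Theorem 5.1 provides a set $N''$, with one arc from each pair in $\mathcal P_2$, such that $L_{w'}(N'')\preceq0.45L_{w'}$. Delete $N''$ by Lemma 5.3. Then $w''\leq10w'\leq30w$, and $L_{w''}\succeq0.55L_{w'}\succeq L_w/3$. ∎

The next proof uses repeated halving, as in [5].

**Lemma 5.5.** Let $w$ be a circulation, and let $u>0$ satisfy $\mathrm{res}_w(e)\leq\eta/u$ on the support of $w$. Suppose the arcs leaving each node are partitioned into *cells*, and so are the arcs entering each node. Assume every cell has weight at most $u/16$. Let $e_0$ be an additional arc (possibly a loop) whose ends are in the same component of the support. Then the support has a subset $F$, such that

1. $F\cup\{e_0\}$ is balanced, and has outdegree at most $20w^+(v)/u+2$ at each node $v$;
2. $L(F)\succeq L_w/(2u)$; and
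3. each cell contains at most $2/\eta+1$ arcs of $F$.

*Proof.* Add one coordinate for each cell. Let $B_e$ be the direct sum of $E_e$ and the diagonal matrix with entry $\eta/u$ at each of the two cells containing $e$, and 0 elsewhere. Then $\operatorname{tr}B_e\leq3\eta/u$.

Let $\delta=2^{-n}u$, with $n$ large, and replace each arc $e$ by $\lfloor w_e/\delta\rfloor$ copies. Let $\Sigma$ be the sum of $\delta B_e$ over all copies. Then $\Sigma\preceq I$, and the first block of $\Sigma$ is at least $0.9I$.

Pair the copies, putting copies of the same arc together as far as possible. Apply Theorem 5.1 to the matrices $\delta B_e/2$, keep the selected copies, and double $\delta$. As long as $\Sigma\preceq2I$, this changes $\Sigma$ by $O(\sqrt{\eta\delta/u})$ in norm. Repeat until $\delta=u$. The bounds form a geometric series whose sum is $O(\sqrt\eta)<1/4$, so the condition $\Sigma\preceq2I$ persists. At most one copy of each arc survives, since $w_e<u$. The set $T$ of surviving arcs satisfies
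$$\tfrac12L_w\preceq uL(T)\preceq2L_w,$$
and has at most $2/\eta$ arcs in each cell.

We now seek a circulation that equals 1 on $T\cup\{e_0\}$, and is between 0 and $16w_e/u$ on every other arc $e$. If $w(\partial U)=0$, then no arc of $T\cup\{e_0\}$ enters $U$. Otherwise,
$$1\leq|T\cap\partial U|\leq2w(\partial U)/u,$$
so the lower bounds entering $U$ total at most $4w(\partial U)/u$. Also,
$$w(T\cap\partial U)\leq\tfrac u{16}|T\cap\partial U|\leq\tfrac18w(\partial U),$$
so the upper bounds leaving $U$ total at least $6w(\partial U)/u$. Hence the circulation exists.

Its flow on the arcs of a cell that are not in $T$ is at most 1. Its flow through a node $v$ is at most $20w^+(v)/u+1$, because $T$ has at most $4w^+(v)/u$ arcs at $v$. Both bounds can be imposed as capacities in a network: split each node into an entrance and an exit, joined by an arc, and route the arcs of each cell that are not in $T$ through one new arc. Round the node capacities up, and take an integral circulation. Its values on the original arcs are 0 or 1. Let $F$ be its support among these arcs, without $e_0$. ∎

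We return to $\mathrm{Cay}(G;S)$. Each left coset of $A$ is identified with $A$ by a left translation, so it has distances and layers.

**Definition 5.6.** The *layer digraph* has the left cosets of $H$ as its nodes. For each $g\in G$, and each $s\in S$ with $sa^{-1}\notin H$, it has an arc from $gH$ to $gsa^{-1}H$, which is identified with the arc $g\to gs$. Thus, this arc goes from the layer of the black vertex $g$ to the layer of the white vertex of $gs$. There are no loops, and the components are the left cosets of $K$.

**Proposition 5.7.** There is an absolute constant $q$, and for every $d\geq1$ there exists $k$, such that the following holds for every $D\geq1$, if $\ell$ is sufficiently large. Let $x$ and $y$ be distinct, with $x\in yKa$, and let $e_0$ be a new arc from $y$ to $x$. Then the layer digraph has a set $F$ of arcs, such that

1. $F$ connects each component of the layer digraph; and
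2. in each coset of $A$, the heads of the arcs of $F\cup\{e_0\}$ (as sources) and their tails (as sinks) are distinct, and are $(q,d,k,D)$-scattered.

*Proof.* Regard $e_0$ as an arc from $yH$ to $xa^{-1}H$. By assumption, its ends are in the same component. If $K=H$, take $F=\emptyset$. Assume henceforth that $K\neq H$. Note that $|H|>\ell$.

*Step* 1. *A circulation with small resistances.* For each generator $s$ of the layer digraph, let $L_s=L(\{s\text{-arcs}\})$. Restrict these matrices to the orthogonal complement of the functions that are constant on components. This space has dimension $m\leq|G|/|H|$.

As in the Kiefer–Wolfowitz Theorem [10], choose $p_s\geq0$ with $\sum p_s=1$, so as to maximize $\det\sum p_sL_s$. The maximum is positive. Give every $s$-arc the weight $p_s$. This is a circulation $w$, because $|H|$ of the $s$-arcs enter each node, and $|H|$ leave it.

By maximality, the derivatives $\operatorname{tr}(L_w^{-1}L_s)$ of the logarithm of the determinant are equal for all $s$ with $p_s>0$. Their weighted average is $m$, so each is $m$. Left multiplication by $G$ preserves $w$, and is transitive on the $|G|$ arcs labeled $s$. Therefore,
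$$\mathrm{res}_w(e)=m/|G|\leq1/|H|$$
on the support of $w$.

*Step* 2. *Boundedly many arcs at each vertex.* Apply Lemma 5.5 with $u=16$, and with a loop as the additional arc. The cells are the sets of arcs with a given tail in $G$, and the sets with a given head in $G$. Each has weight 1. We obtain a circulation $w_1$, with values 0 and 1, whose resistances are at most $32/|H|$. Each element of $G$ is an end of $O(1)$ arcs in its support.

*Step* 3. *Separating the ends.* Say that two distinct arcs *conflict* if an end of one and an end of the other are in the same coset of $A$, at distance less than $d$. Each arc in the support of $w_1$ conflicts with $O(d^3)$ others. So the conflicting pairs can be divided into $O(d^3)$ collections of disjoint pairs. Apply Lemma 5.4 to each collection in turn. Each application multiplies the weights by at most 30, and the resistances by at most 3, so the hypothesis continues to hold if $\ell$ is large.

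Only $O(d^3)$ arcs conflict with $e_0$, and the sum of their weights times their resistances is less than $1/4$ if $\ell$ is large. Delete them by Lemma 5.3.

We now have a circulation $w_2$ whose support has the same components as the layer digraph, and has no conflicts, even when $e_0$ is added. Its weights are at most $C$, and its resistances are at most $C/|H|$, where $C$ depends only on $d$.

*Step* 4. *Boundedly many arcs at each layer.* Partition each layer into the Voronoi regions of a maximal $D$-separated set. Each region contains $O(D^2)$ vertices, and each disc of radius $D$ meets $O(1)$ regions. Group the arcs into cells according to the region of the black vertex of the tail, and according to the region of the white vertex of the head.

Let $u=\eta|H|/C$. Each cell has weight $O(CD^2)$, which is at most $u/16$ for large $\ell$. So Lemma 5.5 applies to $w_2$ and $e_0$, and yields a set $F$ that satisfies (1).

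Since $w_2^+(v)\leq C|H|$, condition 4.1(1) holds with $k=\lceil20C^2/\eta\rceil+2$. There are no conflicts, so the terminals are distinct, and 4.1(2) holds: the couples are the pairs of ends of those arcs that stay within one coset of $A$. Finally, 5.5(3) implies 4.1(3), with an absolute constant $q$. ∎

## 6. HAMILTONIAN PATHS

**Theorem 6.1.** There is an absolute constant $\ell$ with the following property. Suppose $S$ generates the finite group $G$, and contains $\ell$-independent elements $a,b,c$. For distinct $x,y\in G$, the digraph $\mathrm{Cay}(G;S)$ has a hamiltonian path from $x$ to $y$ if and only if $x\in yKa$. In particular, it has a hamiltonian circuit through every arc.

*Proof.* ($\Rightarrow$) This is the standard arc-forcing argument (see [20]). Since $Ks=Ka$ for all $s\in S$, every arc that enters a vertex of $yKa$ comes from $yK$. In the hamiltonian path, only $|K|-1$ vertices of $yK$ have a successor. So some vertex of $yKa$ has no predecessor, and this vertex must be $x$.

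($\Leftarrow$) Choose the constants in the following order: $q$ from Proposition 5.7, $d$ from Proposition 4.2, $k$ from Proposition 5.7, $D$ from Proposition 4.2, and then $\ell$ large enough for both. Let $e_0$ and $F$ be as in Proposition 5.7.

Consider $F\cup\{e_0\}$ as a digraph on the left cosets of $A$. It is balanced, because it is balanced at every layer. It is connected, because $F$ connects the layers in each coset of $K$, and $G=\langle K,a\rangle$. Choose an Euler circuit. In each coset of $A$, its transitions are a bijection from the sources to the sinks.

We replace these transitions by paths, one coset at a time, always keeping a single circuit through all of $F\cup\{e_0\}$. For a sink $v$ of the current coset, follow the circuit from the arc that leaves $v$, and let $\kappa(v)$ be the first source of this coset that is reached. Then $\kappa$ is a bijection, so Proposition 4.2 provides a cyclic permutation of the coset that extends $\kappa$.

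Deleting the steps $v\mapsto\kappa(v)$ leaves disjoint paths from the sources to the sinks, which cover the coset and use only $a$, $b$, and $c$. Use these paths in place of the old transitions. Because the permutation is cyclic, there is still only one circuit.

When every coset has been treated, the circuit passes through each element of $G$ exactly once. Deleting $e_0$ leaves a hamiltonian path from $x$ to $y$.

For the final assertion, note that an arc $y\to ys$ satisfies $ys\in yKa$. So it closes up a hamiltonian path from $ys$ to $y$. ∎
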